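\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Nr}{\mathbb{N}_0^r}
\newcommand{\Zr}{\mathbb{Z}^r}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Fun}{\mathsf{F}}
\newcommand{\Vcont}{\mathcal{V}}
\newcommand{\Wcont}{\mathcal{W}}
\newcommand{\Pol}{\mathcal{P}_{\Lambda}}
\newcommand{\Toep}{\mathcal{T}_{\Lambda}}
\newcommand{\Har}{\mathcal{A}_{\Lambda}}
\newcommand{\Cun}{\mathcal{O}_{\Lambda}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

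\begin{document}

\title[Dilations and Poisson transforms]{\bf A direct construction of dilations and Poisson transforms for higher-rank graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Skalski and Zacharias stating that a $\Lambda$-contraction which satisfies the Popescu condition has a completely positive Poisson transform and a unique minimal dilation to a Toeplitz-Cuntz-Krieger family. The dilation consists of the creation operators themselves, acting on vector-valued functions on the graph with a suitable scalar product. Neither a Poisson kernel nor any general dilation theorem is used. For a $\Lambda$-isometry the Cuntz-Pimsner relations can be read off from the scalar product.
\end{abstract}

\maketitle

By the theorem of B.\,Sz.-Nagy every Hilbert space contraction has an isometric dilation. For several commuting contractions this may fail, and S.\,Brehmer found in \cite{Brehmer} the positivity conditions under which a particularly well behaved dilation exists (see \cite[Section I.9]{SzF}). Row contractions were dilated by A.E.\,Frazho, J.\,Bunce and G.\,Popescu (see \cite{Popescu}), and commuting families of row contractions were treated by G.\,Popescu in \cite{PPois} by means of a noncommutative Poisson transform.

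In \cite{SZ} A.\,Skalski and J.\,Zacharias extended this theory to $\La$-contractions, which are families $\{V_\la\}$ of operators indexed by the paths of a higher-rank graph $\La$. Their main results concern a finitely aligned graph and a $\La$-contraction satisfying the Popescu condition. They state that $L_\mu L_\nu^*\mapsto V_\mu V_\nu^*$, where the $L_\la$ are the creation operators on $l^2(\La)$, extends to a completely positive map on the Toeplitz algebra $\Toep$ (\cite[Theorem 2.2]{SZ}), and that the $\La$-contraction has a unique minimal dilation to a Toeplitz-Cuntz-Krieger family (\cite[Theorem 3.1]{SZ}). For a $\La$-isometry over a row-finite graph the dilation is a Cuntz-Pimsner family (\cite[Theorem 3.2]{SZ}).

Two routes to results of this type are in use. The first is that of \cite{PPois} and \cite{SZ}, followed later by A.\,Skalski in \cite{Skalski} and by B.\,Li in \cite{LiPois}. One constructs a family of isometric Poisson kernels, takes a radial limit of the associated compressions, applies Stinespring's theorem and then proves that the original space is coinvariant. The Cuntz-Pimsner relations are obtained in \cite{SZ} by a further computation with iterated sums over minimal common extensions. The second route is Brehmer's, developed by B.\,Solel for product systems (\cite{Solel}) and by B.\,Li for right LCM semigroups (\cite{LiLCM}). One proves that an operator-valued kernel is positive definite and forms the abstract isometric dilation. The relations involving adjoints then require a separate argument; a recent account for commuting contractions is \cite[Theorem 2.1]{DR}.

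The aim of this paper is to give a simpler proof, in which the relations and the coinvariance hold before any Hilbert space is constructed. The creation operators and their adjoints act on arbitrary functions from $\La$ to the given Hilbert space $\Hil$, and satisfy there the same relations as on $l^2(\La)$. The function $\wh\xi(\la)=V_\la^*\xi$ satisfies $L_\mu^*\wh\xi=\wh{V_\mu^*\xi}$. Thus only a scalar product is missing, and a finite telescoping sum supplies it. The Poisson transform is then the compression of the dilation to $\Hil$. Its continuity follows by comparing the numbers of lattice points in two cubes. The saving is greatest for the two dilation theorems, which no longer depend on Poisson kernels, completely positive maps or Stinespring's theorem. For the transform taken alone, the kernel and its radial limit are traded for the counting argument. No result of the papers quoted above is used.

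Several ingredients are borrowed. The map $\xi\mapsto\wh\xi$ is the Cauchy kernel of \cite{PPois} taken formally at radius one. The weights in our scalar product are Brehmer's defect operators, and finite decompositions in terms of these operators also underlie the positivity proofs in \cite{SzF}, \cite{Solel} and \cite{LiLCM}. Defect operators are written as products of commuting maps in \cite{Ppoly}. For $\La$-isometries our space is a version of the direct limit used by A.\,Brothier, A.\,Sims and D.\,Wijesena in \cite[Section 4]{BSW}, following an idea of V.F.R.\,Jones. The counting argument is the usual F\o lner averaging over $\Zr$. What we add is the realisation of the dilation of a general $\La$-contraction satisfying the Popescu condition on a space of functions, and the resulting proofs.

The plan of the paper is the following. Section 1 collects the definitions. In Section 2 we construct the scalar product and prove both dilation theorems. In Section 3 we deduce the existence of the Poisson transforms on the Toeplitz and Cuntz-type algebras and explain how the Poisson kernel of \cite{SZ} is related to our construction.

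\section{Notation and basic definitions}

This section fixes the terminology, which is that of \cite{SZ}. Scalar products are linear in the second variable and infinite sums of operators converge strongly.

\subsection*{Higher-rank graphs}

Write $e_1,\ldots,e_r$ for the generators of $\Nr$, $e$ for their sum, $|n|=n_1+\cdots+n_r$, and $m\vee n$ for the coordinatewise maximum. A \emph{rank-$r$ graph} (\cite{kupa}) is a countable category $\La$ with a shape functor $\sigma:\La\to\Nr$ having the \emph{factorisation property}: each path (morphism) of shape $m+n$ is in exactly one way a product $\mu\nu$ with $\sigma(\mu)=m$ and $\sigma(\nu)=n$. Put $\La^n=\sigma^{-1}(n)$ and $|\la|=|\sigma(\la)|$. The elements of $\La^0$ are the vertices. The range and source of $\la$ are $r(\la)$ and $s(\la)$, the product $\mu\nu$ exists when $s(\mu)=r(\nu)$, and $\La^n_a=\{\la\in\La^n:r(\la)=a\}$. Any operator, vector or function value indexed by a product which does not exist is taken to be $0$.

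The graph is \emph{finite} if all the sets $\La^n$ are finite, \emph{row-finite} if all the sets $\La^n_a$ are finite, and \emph{finitely aligned} if all the sets
\[ M(\mu,\nu)=\{(\alpha,\beta):\mu\alpha=\nu\beta\in\La^{\sigma(\mu)\vee\sigma(\nu)}\}\]
are finite. Each of these properties implies the next. \emph{Throughout the paper $\La$ is finitely aligned.}

\begin{deft}[\cite{toep}]\label{TCK}
Partial isometries $x_\la$ ($\la\in\La$) form a \emph{Toeplitz-Cuntz-Krieger family} if
\begin{enumerate}
\item the $x_a$ ($a\in\La^0$) are pairwise orthogonal projections;
\item $x_\la x_\mu=x_{\la\mu}$ whenever $s(\la)=r(\mu)$;
\item $x_\la^*x_\la=x_{s(\la)}$;
\item $\sum_{\la\in G}x_\la x_\la^*\le x_a$ for every finite subset $G$ of any $\La_a^n$;
\item $x_\mu^*x_\nu=\sum_{(\alpha,\beta)\in M(\mu,\nu)}x_\alpha x_\beta^*$.
\end{enumerate}
For row-finite $\La$ they form a \emph{Cuntz-Pimsner family} if in addition $\sum_{\la\in\La_a^n}x_\la x_\la^*=x_a$ for all $a\in\La^0$ and $n\in\Nr$.
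\end{deft}

\subsection*{Operator algebras on $l^2(\La)$}

The creation operators $L_\la\delta_\mu=\delta_{\la\mu}$ form a Toeplitz-Cuntz-Krieger family on $l^2(\La)$. This is a restatement of the factorisation property; for instance (v) says that $\mu\kappa=\nu\gamma$ if and only if $\kappa=\alpha\tau$ and $\gamma=\beta\tau$ for a (unique) pair $(\alpha,\beta)\in M(\mu,\nu)$ and path $\tau$. Let $\Toep$ be the $C^*$-algebra generated by the creation operators, let $\Toep^1=\Toep+\mathbb{C}I$, and let $\Har$ be the norm closed algebra generated by $I$ and the creation operators. By (ii) and (v) the products $L_\mu L_\nu^*$ ($\mu,\nu\in\La$) span a dense $*$-subalgebra of $\Toep$.

It is convenient to put $\La_+=\La\cup\{\emptyset\}$, with $\sigma(\emptyset)=0$ and $L_\emptyset=I$. Then
\[ \Pol=\Lin\{L_\mu L_\nu^*:\mu,\nu\in\La_+\}\]
is a dense unital $*$-subalgebra of $\Toep^1$.

For finite $\La$ the algebra $\Cun$ is the quotient of $\Toep$ by the closed ideal generated by the projections $I-\sum_{\la\in\La^{e_j}}L_\la L_\la^*$ ($j=1,\ldots,r$). The image of $L_\la$ in $\Cun$ is denoted by $s_\la$.

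\subsection*{$\La$-contractions and the Popescu condition}

\begin{deft}\label{Lcont}
A \emph{$\La$-contraction} on a Hilbert space $\Hil$ is a family $\Vcont=\{V_\la:\la\in\La\}\subset B(\Hil)$ such that the $V_a$ ($a\in\La^0$) are orthogonal projections with sum $I$ and
\[ V_\la V_\mu=V_{\la\mu}\quad(\la,\mu\in\La),\qquad \sum_{\la\in\La^n}V_\la V_\la^*\le I\quad(n\in\Nr).\]
It is a \emph{$\La$-isometry} if all these inequalities are equalities. It satisfies the \emph{Popescu condition} if
\[ \Delta_t(\Vcont):=\sum_{\sigma(\mu)\le e}(-t^2)^{|\mu|}V_\mu V_\mu^*\ge0\]
for all $t<1$ sufficiently close to $1$.
\end{deft}

We put $V_\emptyset=I$. The maps
\[\Phi_j(X)=\sum_{\la\in\La^{e_j}}V_\la XV_\la^*,\qquad j=1,\ldots,r,\]
are positive contractions of the commutant $\{V_a:a\in\La^0\}'$ into itself. By the factorisation property they commute, and for $X$ in this commutant and $m\in\Nr$
\[\Phi^m(X):=\Phi_1^{m_1}\cdots\Phi_r^{m_r}(X)=\sum_{\la\in\La^m}V_\la XV_\la^*.\]
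In particular
\begin{equation}\label{product}
\Delta_t(\Vcont)=\Big(\prod_{j=1}^r(\id-t^2\Phi_j)\Big)(I).
\end{equation}
For a $\La$-isometry this equals $(1-t^2)^rI$, so the Popescu condition holds.

\section{Dilation theorems for $\La$-contractions}

In this section we first build the dilation as a vector space and then equip it with a scalar product. From now on $\Vcont$ is a $\La$-contraction on $\Hil$ satisfying the Popescu condition.

\subsection*{The space of functions}

The matrix $x_{\la\kappa}=\ip{\delta_\la}{x\delta_\kappa}$ of an operator $x\in\Pol$ has finitely many non-zero entries in each row. Hence
\[ (xf)(\la)=\sum_{\kappa\in\La}x_{\la\kappa}f(\kappa)\]
defines an action of the algebra $\Pol$ on all functions $f:\La\to\Hil$. Explicitly, $(L_\mu^*f)(\la)=f(\mu\la)$, while $L_\mu f$ takes the value $f(\kappa)$ at each path $\mu\kappa$ and vanishes elsewhere.

For $\xi\in\Hil$ define $\wh\xi(\la)=V_\la^*\xi$. As $V_{\mu\la}^*=V_\la^*V_\mu^*$, we have
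\begin{equation}\label{eigen}
L_\mu^*\wh\xi=\wh{V_\mu^*\xi},\qquad\mu\in\La_+.
\end{equation}
It follows that the space
\[ \Fun:=\Lin\{L_\mu\wh\xi:\mu\in\La_+,\ \xi\in\Hil\}\]
equals $\Lin\{x\wh\xi:x\in\Pol,\ \xi\in\Hil\}$, and so is invariant under $\Pol$. Each $f\in\Fun$ is square summable on every $\La^m$, with a bound independent of $m$, because $\sum_{\la\in\La^m}\|V_\la^*\xi\|^2\le\|\xi\|^2$.

\subsection*{The scalar product}

For $k\in\Nr$ put
\[ D_k=\Big(\prod_{j:\,k_j>0}(\id-\Phi_j)\Big)(I),\]
so that $D_0=I$, and put $D_k=0$ for $k\in\Zr\setminus\Nr$.

\begin{lem}\label{defect}
The operators $D_k$ are positive, and for every $n\in\Nr$
\begin{equation}\label{telescope}
\sum_{\la\in\La}V_\la D_{n-\sigma(\la)}V_\la^*=I.
\end{equation}
\end{lem}

\begin{proof}
For $0<t<1$ the map $(\id-t^2\Phi_j)^{-1}=\sum_{i\ge0}t^{2i}\Phi_j^i$ is positive. So for $t$ close to $1$ the operator \eqref{product} remains positive when any of the factors are deleted. Letting $t\to1$ gives $D_k\ge0$.

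Multiply the $r$ identities $\id=\Phi_j^{n_j}+\sum_{0\le i<n_j}\Phi_j^i(\id-\Phi_j)$ and evaluate the result at $I$. This gives $I=\sum_{0\le m\le n}\Phi^m(D_{n-m})$, which is \eqref{telescope}.
\end{proof}

For each $n\in\Zr$ we can therefore define a positive semidefinite form on $\Fun$ by
\begin{equation}\label{form}
\ip{f}{g}_n=\sum_{\la\in\La}\ip{f(\la)}{D_{n-\sigma(\la)}\,g(\la)}.
\end{equation}
Only the finitely many shapes $\sigma(\la)\le n$ contribute, so the sum converges absolutely.

\begin{lem}\label{stable}
For any $f,g\in\Fun$ there is $p\in\Nr$ such that $\ip{f}{g}_n$ has the same value for all $n\ge p$. This value, denoted by $\ip{f}{g}$, defines a positive semidefinite form on $\Fun$ such that
\[ \ip{\wh\xi}{\wh\eta}=\ip{\xi}{\eta}\quad(\xi,\eta\in\Hil),\qquad \ip{xf}{g}=\ip{f}{x^*g}\quad(x\in\Pol).\]
\end{lem}

\begin{proof}
Formula \eqref{telescope} and the substitution $\la=\mu\kappa$ in \eqref{form} give respectively
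\begin{equation}\label{two}
\ip{\wh\xi}{\wh\eta}_n=\ip{\xi}{\eta}\quad(n\ge0),\qquad
\ip{L_\mu f}{g}_n=\ip{f}{L_\mu^*g}_{n-\sigma(\mu)}\quad(n\in\Zr).
\end{equation}
Together with \eqref{eigen} these show that $\ip{L_\mu\wh\xi}{\wh\eta}_n=\ip{\xi}{V_\mu^*\eta}$ for $n\ge\sigma(\mu)$. So $\ip{f}{g}_n$ is eventually constant whenever one of $f,g$ is of the form $\wh\eta$. Hence $\ip{L_\mu\wh\xi}{g}_n=\ip{\wh\xi}{L_\mu^*g}_{n-\sigma(\mu)}$ is eventually constant for every $g\in\Fun$, which proves the first statement. The others follow by taking $n$ large in \eqref{form} and \eqref{two}, as $\Pol$ is spanned by the products $L_\mu L_\nu^*$.
\end{proof}

We write $\|f\|=\ip{f}{f}^{1/2}$ for $f\in\Fun$.

\subsection*{Dilations}

We can now prove the dilation theorem of \cite{SZ}.

\begin{tw}\label{dilation}
Let $\Vcont$ be a $\La$-contraction on $\Hil$ satisfying the Popescu condition, where $\La$ is finitely aligned. On some Hilbert space $\Kil\supset\Hil$ there is a $\La$-contraction $\Wcont$ which is a Toeplitz-Cuntz-Krieger family and satisfies
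\[ W_\la^*|_\Hil=V_\la^*\quad(\la\in\La),\qquad \Kil=\overline{\Lin}\{W_\la\xi:\la\in\La,\ \xi\in\Hil\}.\]
These properties determine $\Wcont$, the minimal dilation of $\Vcont$, up to a unitary equivalence fixing $\Hil$.
\end{tw}

\begin{proof}
If $u\in\Pol$ is a partial isometry then $I-u^*u$ is a projection, so Lemma \ref{stable} gives $\|f\|^2-\|uf\|^2=\|(I-u^*u)f\|^2\ge0$. This applies to $L_\la$ and $L_\la^*$, so every element of $\Pol$ acts boundedly on $\Fun$. Dividing by the null vectors and completing, we obtain a Hilbert space $\Kil$ and a unital $*$-homomorphism $\pi:\Pol\to B(\Kil)$.

Put $W_\la=\pi(L_\la)$. Conditions (i)--(iii) and (v) of Definition \ref{TCK} come from identities in $\Pol$, and (iv) holds because $L_a-\sum_{\la\in G}L_\la L_\la^*$ is a projection in $\Pol$. Identify $\Hil$ with a subspace of $\Kil$ by the isometry $\xi\mapsto\wh\xi$. Then \eqref{eigen} reads $W_\la^*|_\Hil=V_\la^*$. In particular $\xi=\sum_aV_a\xi=\sum_aW_a\xi$, so the vectors $W_\la\xi$ ($\la\in\La$) are total in $\Kil$. The projection $\sum_aW_a$ fixes them and hence equals $I$. Summing (iv) over $a$ now shows that $\Wcont$ is a $\La$-contraction.

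For any family with the stated properties, (v) gives
\[ \ip{W_\mu\xi}{W_\nu\eta}=\sum_{(\alpha,\beta)\in M(\mu,\nu)}\ip{V_\alpha^*\xi}{V_\beta^*\eta}.\]
So if $\Wcont'$ is another one, $W_\la\xi\mapsto W'_\la\xi$ extends to a unitary. It intertwines the two families and fixes each vector $\xi=\sum_aW_a\xi$ of $\Hil$.
\end{proof}

\begin{tw}\label{cuntz}
If $\La$ is row-finite and $\Vcont$ is a $\La$-isometry, then $\Wcont$ is a Cuntz-Pimsner family, and hence a $\La$-isometry.
\end{tw}

\begin{proof}
Here $\Phi_j(I)=I$ for all $j$, so $D_k=0$ for $k\ne0$ and $\|f\|^2=\sum_{\la\in\La^n}\|f(\la)\|^2$ for large $n$. Let $x=L_a-\sum_{\mu\in\La^m_a}L_\mu L_\mu^*$. A path of shape $n\ge m$ has exactly one initial segment of shape $m$, so $xf$ vanishes on $\La^n$ for every $f\in\Fun$. Thus $\pi(x)=0$.
\end{proof}

\section{The Poisson transforms}

To obtain the Poisson transform it remains to see that the representation $\pi$ constructed above is continuous for the norm of $B(l^2(\La))$. One could deduce this from the universal property of $\Toep$ established by I.\,Raeburn and A.\,Sims in \cite{toep}, but formula \eqref{form} gives it directly.

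\begin{lem}\label{norm}
For all $x\in\Pol$ and $f\in\Fun$ we have $\|xf\|\le\|x\|\,\|f\|$.
\end{lem}

\begin{proof}
For $g\in\Fun$, a finite set $E\subset\Zr$ and $k\in\Nr$, let $g_{E,k}(\la)=D_k^{1/2}g(\la)$ if $\sigma(\la)+k\in E$, and $g_{E,k}(\la)=0$ otherwise. This function lies in $l^2(\La;\Hil)=l^2(\La)\otimes\Hil$, on which $x$ acts as $x\otimes I$. By \eqref{form},
\[ \sum_{k\in\Nr}\|g_{E,k}\|_2^2=\sum_{n\in E}\ip{g}{g}_n.\]

As $x$ is a finite linear combination of products $L_\mu L_\nu^*$, there is $d\in\mathbb{N}$ such that $x_{\la\kappa}=0$ unless $\sigma(\kappa)-\sigma(\la)\in[-d,d]^r$. Consider the cubes
\[E=\{N+1,\ldots,2N\}^r,\qquad E'=\{N+1-d,\ldots,2N+d\}^r.\]
If $\sigma(\la)+k\in E$ and $x_{\la\kappa}\ne0$ then $\sigma(\kappa)+k\in E'$. So $(xf)_{E,k}$ agrees with $x(f_{E',k})$ at the paths $\la$ with $\sigma(\la)+k\in E$, and it vanishes at all others. Therefore $\|(xf)_{E,k}\|_2^2\le\|x\|^2\|f_{E',k}\|_2^2$, and summation over $k$ gives
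\[ \sum_{n\in E}\ip{xf}{xf}_n\le\|x\|^2\sum_{n\in E'}\ip{f}{f}_n.\]
By Lemma \ref{stable}, for large $N$ this says that $N^r\|xf\|^2\le(N+2d)^r\|x\|^2\|f\|^2$. Divide by $N^r$ and let $N\to\infty$.
\end{proof}

\begin{tw}\label{poisson}
Let $\Vcont$ be a $\La$-contraction on $\Hil$ satisfying the Popescu condition, where $\La$ is finitely aligned. There is exactly one bounded linear map $R_\Vcont:\Toep\to B(\Hil)$ such that
\[ R_\Vcont(L_\mu L_\nu^*)=V_\mu V_\nu^*,\qquad\mu,\nu\in\La.\]
It is the restriction of a unique unital linear map on $\Toep^1$, and the latter is completely positive, contractive, and multiplicative on $\Har$. In particular $R_\Vcont$ is unital whenever $\Toep$ is.
\end{tw}

\begin{proof}
By Lemma \ref{norm}, $\pi$ extends to a unital representation of $\Toep^1$. Let $P$ be the projection of $\Kil$ onto $\Hil$ and put $R_\Vcont(x)=P\pi(x)|_\Hil$. As a compression of a unital representation, this map is unital, completely positive and contractive. For $\xi,\eta\in\Hil$ we have $\ip{\xi}{W_\mu W_\nu^*\eta}=\ip{V_\mu^*\xi}{V_\nu^*\eta}$, which is the required formula. If $x\in\Har$ then $\pi(x)^*\Hil\subset\Hil$, so $P\pi(x)=P\pi(x)P$, and multiplicativity follows. Uniqueness holds because the products $L_\mu L_\nu^*$ span a dense subspace of $\Toep$. Finally, $\Toep$ acts nondegenerately on $l^2(\La)$, so if it is unital it equals $\Toep^1$.
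\end{proof}

The contractivity of $R_\Vcont$ is the von Neumann inequality of \cite[Corollary 2.4]{SZ}. We also recover the transform on $\Cun$ constructed in \cite[Theorem 2.5]{SZ}.

\begin{cor}
If $\La$ is finite and $\Vcont$ is a $\La$-isometry, there is exactly one unital completely positive map $T_\Vcont:\Cun\to B(\Hil)$ with $T_\Vcont(s_\mu s_\nu^*)=V_\mu V_\nu^*$ for all $\mu,\nu\in\La$.
\end{cor}

\begin{proof}
By Theorem \ref{cuntz} the representation $\pi$ annihilates each $I-\sum_{\la\in\La^{e_j}}L_\la L_\la^*$. So $\pi$, and with it $R_\Vcont$, factors through $\Cun$. Uniqueness follows from density as before.
\end{proof}

\begin{rem}
Summing a geometric series in each coordinate and using \eqref{product} gives
\[ (1-t^2)^r\sum_{k\in\Nr}t^{2|k|}D_k=\Big(\prod_{j=1}^r\big((1-t^2)\,\id+t^2(\id-\Phi_j)\big)\Big)(I)=\Delta_t(\Vcont).\]
Consequently, for $f,g\in\Fun$ and $0<t<1$,
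\[ \sum_{\la\in\La}t^{2|\la|}\ip{f(\la)}{\Delta_t(\Vcont)g(\la)}=(1-t^2)^r\sum_{n\in\Nr}t^{2|n|}\ip{f}{g}_n.\]
For $f=\wh\xi$ and $g=\wh\eta$ the left hand side is the scalar product of the images of $\xi$ and $\eta$ under the Poisson kernel of \cite[Lemma 2.1]{SZ}. The radial limit taken in that paper is thus an Abel summation of the numbers $\ip{f}{g}_n$. These numbers are eventually constant, which is why the dilation can be constructed without it.
\end{rem}

\end{document}
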